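# Stable cyclic inflation in general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that classical general relativity with one Higgs-type inflaton admits an open set of closed Robertson-Walker universes with no beginning and no end. These universes are geodesically complete, have bounded curvature, and undergo any prescribed number of e-folds of slow-roll inflation in each of infinitely many cycles. The perpetually bouncing solutions of standard inflaton models have usually been thought to be unstable and of measure zero. Here they surround a periodic solution that is nonlinearly stable for all time. The result holds although 1) the vacuum energy is zero, 2) the potential is the ordinary symmetry-breaking quartic, and 3) the null energy condition holds in the Einstein frame. It applies to every nonminimal coupling $\xi\ge0$, for almost every vacuum expectation value in certain intervals that accumulate at zero. The proof uses no numerical input.

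---

The singularity theorems [1] and their inflationary successor [2] leave a simple way for the Universe to avoid a beginning. If space is closed, its curvature can halt a contraction while an inflaton dominates the energy density. Such bounces have long been known [3]. The harder question is whether a solution can stay nonsingular for all time without exceptional initial data.

Fakir [4] raised this question for a nonminimally coupled quartic inflaton. He followed closed solutions numerically through a bounce and a long inflation, reported that this behavior is stable in solution space, and suggested that it might repeat for ever. A finite integration cannot settle the matter, since every new contraction is a new opportunity to collapse.

Most other work points the opposite way. With zero vacuum energy, the perpetually bouncing solutions of standard inflaton models are described as a fractal of measure zero, built on unstable periodic orbits [5-7]. A positive cosmological constant gives nonsingular solutions of positive measure [8]. The recent complete model [9] uses such a constant, together with a potential reconstructed from a chosen history. These universes end in de Sitter expansion and do not cycle. Persistent oscillations have been seen numerically for potentials shallower than quadratic [10,11]. To our knowledge, no stable cycle containing a long slow-roll inflation has been established.

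We show that such cycles exist in the theory of [4] once it is given an arbitrarily small symmetry-breaking scale. We first write the equations and state the result. We then follow the solutions from the bounce, through inflation, to the recollapse, and construct a periodic one. It is unstable, but we prove that it must become stable as the symmetry-breaking scale is lowered. We end with comments on minimal coupling, on the related literature, and on what remains open.

In units $8\pi G=1$, the theory is that of Higgs inflation [12]:

$$
{\cal L}=\tfrac12(1+\xi\phi^2)R-\tfrac12\phi_{;\mu}\phi^{;\mu}-\lambda(\phi^2-v^2)^2,\qquad \xi\ge0,\quad\lambda>0. \tag{1}
$$

The model of [4] has $v=0$. Multiplying the original (Jordan) metric by $f=1+\xi\phi^2$ gives the Einstein frame, with a canonical field $\chi$ and potential $U$:

$$
\frac{d\chi}{d\phi}=\frac{\sqrt{1+\xi(1+6\xi)\phi^2}}{f},\qquad \chi(0)=0,\qquad U=\frac{\lambda(\phi^2-v^2)^2}{f^2}. \tag{2}
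$$

In this frame $R_{\mu\nu}u^\mu u^\nu=(u^\mu\chi_{,\mu})^2\ge0$ for every null vector $u$. For a Robertson-Walker metric with scale factor $a$ and $H=\dot a/a$, the field equations are

$$
\ddot\chi=-3H\dot\chi-U',\qquad \dot H=\tfrac13(U-\dot\chi^2)-H^2, \tag{3}
$$

where primes denote $d/d\chi$. We regard Eqs.(3) as an analytic flow on the space of $(\chi,\dot\chi,H)$. With $\rho=\frac12\dot\chi^2+U$ and $\kappa=\rho/3-H^2$,

$$
\dot\rho=-3H\dot\chi^2,\qquad \dot\kappa=-2H\kappa,\qquad \dot H=\kappa-\tfrac12\dot\chi^2 . \tag{4}
$$

Closed universes fill the region $\kappa=a^{-2}>0$, and flat ones form its invariant boundary $\kappa=0$.

**Theorem.** *Fix $\xi\ge0$, $\lambda>0$, and positive numbers $N,\epsilon,v_0$. There is a nonempty open interval $I\subset(0,v_0)$ such that the following holds for all $v\in I$ outside a set of Hausdorff dimension zero. Eqs.(3) have a spatially closed periodic solution that is orbitally Lyapunov stable in both directions of time. It lies in an invariant open set of solutions, each of which has these properties in both frames:*

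*(i) The spacetime is geodesically complete, its curvature is bounded, and its scale factor stays between two positive constants.*

*(ii) It runs through infinitely many cycles in the past and in the future. Each cycle includes a stage in which the scale factor grows by more than $e^N$, with $|\dot H|<\epsilon H^2$ and $a^{-2}<\epsilon H^2$.*

We may assume $\xi v_0^2<1$, and we take $0\le v\le v_0$. For $v>0$ the even function $U$ has a hilltop at $\chi=0$, nondegenerate zeros at $\pm\chi_v$, and no other critical points. As $|\chi|\to\infty$ it increases to $U_\infty=\lambda/\xi^2>U(0)$, with $U_\infty=\infty$ if $\xi=0$. Its logarithmic slope is

$$
\sigma=\frac{U'}{U}=\frac{4(1+\xi v^2)\,\phi}{(\phi^2-v^2)\sqrt{1+\xi(1+6\xi)\phi^2}} . \tag{5}
$$

Thus $\sigma>0$ for $\chi>\chi_v$, and $\sigma,\sigma',\sigma''\to0$ as $\chi\to\infty$, uniformly in $v$.

A zero of $\dot\chi$ will be called a *turning point*. Unless $\chi$ is constant, the zeros of $\chi$ and of $\dot\chi$ are simple. Let $\Gamma(x,v)$ be the solution with $\chi=x$ and $\dot\chi=H=0$ at $t=0$. Let $t_1<t_2<\dots$ be its subsequent turning times, and put $H_k=H(t_k)$. Eqs.(3) are invariant under time reversal, so $\Gamma(x,v)$ is periodic if some $H_n$ vanishes. This way of finding cycles goes back to Hawking and Page [5]. The proof has seven steps.

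**1)** *Bounces at large field all lead onto one inflationary trajectory.* Define $y,h,\tau$ by

$$
\dot\chi=-\sigma y\sqrt{U/3},\qquad H=h\sqrt{U/3},\qquad d\tau=\sqrt{U/3}\,dt .
$$

Eqs.(3) become

$$
\chi_\tau=-\sigma y,\qquad y_\tau=3-3hy+(\sigma'+\tfrac12\sigma^2)y^2,\qquad h_\tau=1-h^2-\tfrac13\sigma^2y^2+\tfrac12\sigma^2hy, \tag{6}
$$

and $z=3\kappa/U$ obeys $z_\tau=(\sigma^2y-2h)z$. Fix $\chi_1>\chi_{v_0}$ such that $\sigma,|\sigma'|\le10^{-2}$ for $\chi\ge\chi_1$ and all $v$. In that range the flow points into the box

$$
{\cal B}=\{\tfrac12\le y\le2,\ \ \tfrac23\le h\le\tfrac32\}.
$$

Inside the box, $z_\tau\le-z$ and $0<-\chi_\tau\le1/50$.

As $x\to\infty$, the functions $h,y$ of $\Gamma(x,v)$ converge in $C^1$, on bounded $\tau$-intervals, to

$$
h=\tanh\tau,\qquad y=\frac{3\sinh\tau+\sinh^3\tau}{\cosh^3\tau}.
$$

At the time $\tau_1$ given by $\sinh\tau_1=\sqrt2$, the limiting values are

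$$
h=\sqrt{2/3},\qquad y=\tfrac53\sqrt{2/3}>\tfrac54,\qquad y_\tau=-\tfrac13,\qquad h_\tau=\tfrac13 . \tag{7}
$$

So for large $x$ we have $y,h>0$ on $(0,\tau_1]$, and the solution then stays in ${\cal B}$ until it reaches $\chi_1$. The $\tau$-time needed to reach any fixed $\chi\ge\chi_1$ diverges with $x$, so $z\to0$ there.

A flat solution in ${\cal B}$ has $h=(1+\sigma^2y^2/6)^{1/2}$ and satisfies

$$
\sigma\frac{dy}{d\chi}=g,\qquad g=3h-\frac3y-(\sigma'+\tfrac12\sigma^2)y,\qquad \frac{\partial g}{\partial y}\ge\frac12 . \tag{8}
$$

Distinct solutions of Eq.(8) separate exponentially as $\chi$ increases. At most one can therefore stay in ${\cal B}$ for all $\chi\ge\chi_1$. That one has $y<5/4$, because $g\ge1/2$ for $y\ge5/4$.

By the Arzelà-Ascoli theorem, any sequence $\Gamma(x_i,v_i)$ with $x_i\to\infty$ and $v_i\to v$ has a subsequence converging to such a flat solution. Hence exactly one exists. We call it the *attractor* ${\cal A}_v$. The same compactness argument shows that it depends continuously on $v$. Its density decreases from $U_\infty$, so it is bounded to the future and exists for all later times. Measuring time from the first passage through $\chi_1$, we obtain

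$$
\Gamma(x,v)\to{\cal A}_v\quad\text{as }x\to\infty, \tag{9}
$$

uniformly in $v$ and on bounded time intervals.

On the attractor, $h\to1$ and $h_\tau\to0$ as $\chi\to\infty$, while $y$ and $y_\tau$ remain bounded. The Jordan scale factor $a/\sqrt f$ grows at the rate $h+w\sigma y$ per unit $\tau$, and the Jordan expansion rate is $\sqrt{fU/3}\,(h+w\sigma y)$. Here $w=(\ln\sqrt f)'$, and $w,w'$ are bounded. It follows that $\dot H/H^2\to0$ in both frames. A sufficiently high and long compact piece of ${\cal A}_v$ thus gives more than $N$ e-folds with $|\dot H|<\epsilon H^2$. By Eq.(9), every $\Gamma(x,v)$ with $x$ large contains a stage as in (ii).

**2)** *For suitable small $v$, the attractor ends on the hilltop.* Since $\rho$ decreases along ${\cal A}_v$, LaSalle's principle shows that ${\cal A}_v$ tends to an equilibrium. For $v>0$ there are two cases. Either $\rho$ falls below $U(0)$ and the field is *captured* in one well, or $\rho\ge U(0)$ for ever and the field *lands* on the hilltop, arriving at infinite time. Let $M(v)$ be the number of zeros of $\chi$ on ${\cal A}_v$. It is lower semicontinuous, because the zeros are simple. Capture is an open condition, and $M$ is locally constant where it holds.

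While $\rho\ge U(0)$, the field cannot turn in $0<|\chi|\le\chi_v$. After a zero of $\chi$ it is therefore captured, or else it crosses $\chi_v/2\le|\chi|\le\chi_v$ and loses at least the energy

$$
\delta(v)=\sqrt{3U(0)}\int_{\chi_v/2}^{\chi_v}\sqrt{2(U(0)-U)}\,d\chi>0 . \tag{10}
$$

Hence $M(v)$ is finite for $v>0$. Moreover, a zero at which $\rho<U(0)+\delta(v)$ is the last one and is followed by capture.

For $v=0$ we have $\rho\to0$, while Eqs.(4) give $|d\ln\rho|\le\sqrt6\,|d\chi|$. The field thus travels an infinite distance and has infinitely many turning points. Its maxima are positive and its minima negative, so $M(0)=\infty$. Consequently $M(v)\to\infty$ as $v\to0$.

Fix an integer $m>M(v_0)$. Let $S$ be the set of $v\in(0,v_0]$ for which either $M(v)>m$, or $M(v)=m$ and ${\cal A}_v$ lands. It contains all small $v$ and does not contain $v_0$.

The complement of $S$ is open. This is clear at a value with capture. Near a value with a landing and $M\le m-1$, Eq.(10) allows at most one extra zero, and that zero is followed by capture.

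So $S$ has a largest element $v_*\in(0,v_0)$. Lower semicontinuity now gives two facts. *The attractor ${\cal A}_{v_*}$ lands after exactly $m$ zeros. For $v$ slightly above $v_*$, the attractor is captured after exactly $m$ zeros.*

**3)** *Spatial curvature carries the field over the hill.* We claim that for all large $x$, the solution $\Gamma(x,v_*)$ has at least $m+1$ zeros of $\chi$ before $H$ returns to zero.

Between turning points, the speed $p=|\dot\chi|$ depends on the distance travelled $s$ through

$$
\frac{dp}{ds}=-3H-\frac1p\frac{dU}{ds}. \tag{11}
$$

Let bars denote values on ${\cal A}_{v_*}$ at the same $\chi$. By Eq.(7), $p>\bar p$ at $\tau_1$. A closed solution has $H<\sqrt{\rho/3}$, so $d(p-\bar p)/ds>0$ at any point where $p=\bar p$. Hence $p>\bar p$ down to $\chi_1$.

Next take the arc of ${\cal A}_{v_*}$ in the $(\chi,\dot\chi)$ plane from $\chi_1$ to its last passage through $|\chi|=\chi_{v_*}$. This arc contains all $m$ zeros. It has no self-intersections, because $\rho$ strictly decreases. In a flow box around it, the flat equation has a first integral $E$ that vanishes on the arc, with

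$$
(\partial_\chi E,\ \partial_{\dot\chi}E)=\mu\,(U'+\sqrt{3\rho}\,\dot\chi,\ \dot\chi),\qquad\mu>0 .
$$

At either end of the arc, $E>0$ means $p>\bar p$. Along a closed solution,

$$
\dot E=\mu\dot\chi^2(\sqrt{3\rho}-3H)\ge0 .
$$

By Eq.(9), $\Gamma(x,v_*)$ remains in the flow box for large $x$, with $H>0$. It therefore begins the final climb with $p>\bar p$.

On the climb $dU/ds\ge0$. As long as $p\ge\bar p$, we also have $H-\bar H\le(p-\bar p)/\sqrt6$, and Eq.(11) gives

$$
\frac{d}{ds}(p-\bar p)\ge-\sqrt{3/2}\,(p-\bar p).
$$

The speed is thus bounded away from zero all the way to $\chi=0$, and the field crosses the hilltop. During the climb $\rho>U(0)$. For large $x$ we start it with $\kappa<U(0)/3$, and $\kappa$ decreases while $H>0$. So $H^2=\rho/3-\kappa$ stays positive, which proves the claim.

**4)** *Small oscillations end in recollapse, and the cycles form a compact set.* From now on $v\in[v_*,v_0]$, and constants are uniform on this interval. Choose $\rho_1<\min\{U(0),U(\chi_1)\}$ small enough for the estimates of this step and for Eq.(20) below.

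When $\rho\le\rho_1$, the field is close to a minimum. Let $\eta$ be its displacement from that minimum, and let $\omega^2=U''(\chi_v)$. Eqs.(4) imply

$$
|H|\le\sqrt{\rho/3},\qquad \Big|\frac{d}{dt}\rho^{-1/2}\Big|\le\sqrt3 . \tag{12}
$$

The vector $(\omega\eta,\dot\chi)$ rotates at the rate $\omega+O(\sqrt\rho)$. The time between successive turning points thus lies between two positive constants. The virial function $Y=\dot a+\frac14a\eta\dot\chi$ equals $\dot a$ at turning points. It obeys $|Y-\dot a|\le Ka\rho$ for some constant $K$, and

$$
\dot Y=a\Big[\tfrac13(U-\dot\chi^2)+\tfrac14(\dot\chi^2-\eta U'-2H\eta\dot\chi)\Big]=-a\rho\Big[\tfrac16+O(\sqrt\rho)\Big]\le-\tfrac17a\rho . \tag{13}
$$

We draw two consequences.

(a) *A closed solution with $\rho\le\rho_1$ cannot expand for ever.* If it did, $Y$ would stay positive, and $\int a\rho\,dt$ would converge by Eq.(13). Since $|\ddot a|\le\frac23a\rho$, we would have $a=O(t)$. But then $a\rho\ge3/a$ is not integrable.

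(b) *There are constants $L$ and $\rho_2<\rho_1$ with the following property. If $H=0$ and $\rho\le\rho_2$ at some instant, then $\rho\le\rho_1$ for the next $L$ units of time, and these include a turning point with $H<0$.* Take $L$ larger than $28K$ plus the longest time between turning points. By Eq.(12), $a$ and $\rho$ change by less than a factor 2 over this time if $\rho_2$ is small. Initially $Y\le Ka\rho$, so Eq.(13) makes $Y$ negative after a time $28K$.

Now fix $X$ so large that steps 1 and 3 apply for $x\ge X$, and that $3\kappa<\rho_2$ at the first passage through $\chi_1$. For $x\ge X$, let $t'$ be the first time at which $\rho=\rho_1$, and let $t_H$ be the first positive zero of $H$, when these exist. Since $\kappa$ decreases until $t_H$, we have $\rho(t_H)=3\kappa(t_H)<\rho_2$. So (b) applies at $t_H$, and we obtain:

(c) *If $H_1,\dots,H_n\ge0$, then $H_1,\dots,H_{n-1}>0$, and $\rho\le\rho_1$ from $t'$ until $t_n$.* This is obvious if $H>0$ on $(0,t_n]$. Otherwise (b) gives $t_H\le t_n<t_H+L$. On that interval, $\dot a=Y$ strictly decreases from one turning point to the next.

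Define the set of cycles

$$
Z_n=\{(x,v)\in[X,\infty)\times[v_*,v_0]:\ H_1,\dots,H_{n-1}\ge0,\ \ H_n=0\}. \tag{14}
$$

*This set is compact.* On $Z_n$, the interval $[t',t_n]$ consists of small oscillations with at most $n$ turning points, so its length is bounded. Eq.(12) then bounds $\rho(t_H)$ away from zero, and hence bounds $a(t_H)=\sqrt{3/\rho(t_H)}$ from above. By Eq.(9), the value of $a$ at $\chi_1$ diverges with $x$. So $x$ is bounded, and so is the time taken to reach $\chi_1$.

From $\chi_1$ until $t'$ we have $H^2\ge(\rho_1-\rho_2)/3$, with $a$ bounded above and below. This stage also has bounded duration. Thus $t_n$ is bounded. Throughout $[0,t_n]$ we have $\rho\le U(x)<U_\infty$, so the solutions lie in a fixed compact set. We can pass to limits, and simple turning points persist in a limit. This proves compactness.

The number of zeros of $\chi$ in $(0,t_n)$ is locally constant on $Z_n$, because they are simple and $\chi(t_n)\ne0$. By steps 2 and 3 we can choose $v_+>v_*$ so close to $v_*$ that:

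(d) *The attractor ${\cal A}_{v_+}$ is captured after exactly $m$ zeros. For every $v\in[v_*,v_+]$, the solution $\Gamma(X,v)$ has at least $m+1$ zeros of $\chi$ before $t_H$.*

**5)** *At $v=v_+$, every cycle with $x$ large is unstable, with negative multipliers.* Near a turning point, use $(\rho,H)$ as coordinates on the section $\dot\chi=0$. For a point of $Z_n$, let $\Pi$ be the section map from the turning point at $t=0$ to the one at $t_n$, and write

$$
d\Pi=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
$$

For a solution of the linearized equations, put

$$
q=\dot\chi\,\delta\dot\chi-\ddot\chi\,\delta\chi,\qquad \beta=\delta H-\frac{\dot H}{\dot\chi}\delta\chi,\qquad c=\delta H-\frac{\dot H}{\ddot\chi}\delta\dot\chi .
$$

The quantities $q$ and $\beta$ are the variations of $\rho$ and $H$ at fixed $\chi$. At a turning point, $(q,c)$ are the variations of $(\rho,H)$ on the section. They are related by

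$$
\beta=c+\frac{\dot H}{\dot\chi\ddot\chi}\,q . \tag{15}
$$

Varying $d\rho/d\chi=-3H\dot\chi$ and $dH/d\chi=(\rho/3-H^2-\dot\chi^2/2)/\dot\chi$ at fixed $\chi$, with $\delta\dot\chi=q/\dot\chi$, gives

$$
\dot q=-3Hq-3\dot\chi^2\beta,\qquad \dot\beta=-2H\beta-\Big(\frac16+\frac{\kappa}{\dot\chi^2}\Big)q . \tag{16}
$$

For two variations, $a^5(q_1\beta_2-q_2\beta_1)$ is therefore conserved. By Eq.(15) it equals $a^5(q_1c_2-q_2c_1)$, and so it is continuous at turning points. The section maps thus preserve the area form $a^5d\rho\wedge dH$. In particular $AD-BC>0$.

By time reversal, the return map over a full period is ${\cal T}={\cal R}\Pi^{-1}{\cal R}\Pi$, where ${\cal R}(\rho,H)=(\rho,-H)$. As usual for symmetric periodic orbits, its trace at the fixed point is

$$
T=2\,\frac{AD+BC}{AD-BC}. \tag{17}
$$

We now follow the two columns of $d\Pi$ through three stages.

*The first descent.* Between turning points, Eqs.(16) preserve the cone $q<0<\beta$, since both off-diagonal coefficients are negative. The variation with $(\delta\rho,\delta H)=(0,1)$ at $t=0$ starts with $q=0$ and $\beta=1$. It enters the cone at once.

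The other column is a positive multiple of the variation $\partial/\partial x$. By Eqs.(6) and the decay of $\sigma,\sigma',\sigma''$, this variation has $\delta\chi\to1$ and $\delta y,\delta h\to0$ at $\tau=\tau_1$ as $x\to\infty$. At fixed $\chi$, the variations of $y$ and $h$ are

$$
\delta y+\frac{y_\tau}{\sigma y}\delta\chi,\qquad \delta h+\frac{h_\tau}{\sigma y}\delta\chi .
$$

By Eq.(7), for large $x$ the first is negative and the second positive. These are the signs of $q$ and $\beta$. Both variations therefore lie in the cone when the field reaches $\chi_1$.

*The nearly flat stage.* The captured attractor ${\cal A}_{v_+}$ has infinitely many turning points. Fix $k$ such that $\rho<\rho_1$ at the $k$-th one. On a flat solution $\dot H=-\dot\chi^2/2$, so by Eq.(15) $\beta$ is continuous at turning points and equals $c$ there. Eqs.(16) are then regular. They carry every nonzero vector with $q\le0\le\beta$ at $\chi_1$ to one with $q<0<c$ at the $k$-th turning point.

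These initial directions form a compact set. By Eq.(9) and smooth dependence on initial data, both variations of $\Gamma(x,v_+)$ therefore satisfy $q<0<c$ at $t_k$ for large $x$. Moreover, $c/|q|$ is bounded away from zero there.

*The small oscillations.* Curvature can no longer be neglected, and $\beta$ has poles at the turning points. To remove them, set

$$
\ell=\frac{U}{U'},\qquad \gamma=\beta+\frac{\kappa\ell}{\rho\dot\chi}\,q .
$$

The function $\ell$ is analytic at the minimum, where $\ell=0$ and $\ell'=\frac12$. Expanding Eq.(15) in $\dot\chi$ shows that $\gamma$ is continuous at turning points, with the value

$$
\gamma=c+\frac{3H\kappa}{U'^2}\,q . \tag{18}
$$

Substituting in Eqs.(16), and using Eqs.(3,4) with $\ell U'=U$, we find

$$
\dot q=-\Big(3H-\frac{3\kappa\ell\dot\chi}{\rho}\Big)q-3\dot\chi^2\gamma,\qquad
\dot\gamma=-\Big(2H+\frac{3\kappa\ell\dot\chi}{\rho}\Big)\gamma-Wq, \tag{19}
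$$

$$
W=\frac16+\frac\kappa\rho\Big(\frac12-\ell'\Big)-\frac{3\kappa^2\ell^2}{\rho^2}-\frac{3H\kappa\ell\dot\chi}{\rho^2}>0\qquad\text{for }\rho\le\rho_1 . \tag{20}
$$

The inequality holds because $\kappa\le\rho/3$ and $|H\dot\chi|\le\rho$, so that $W\to1/6$ as $\rho\to0$. Eqs.(19) are regular and preserve the cone $q<0<\gamma$, however many oscillations occur.

At $t_k$ we have $\kappa\to0$ as $x\to\infty$. By Eq.(18), both variations are then in this cone for large $x$. By (c) they remain in it until $t_n$, where $H=0$ and so $\gamma=c$. Hence $A,B<0<C,D$, and Eq.(17) gives

$$
T=-2+\frac{4AD}{AD-BC}<-2,\qquad C\ne0 . \tag{21}
$$

To summarize, there is an $X_1>X$, independent of $n$, with two properties. For $x\ge X_1$, the solution $\Gamma(x,v_+)$ expands until $t_k$, has exactly $m$ zeros of $\chi$ by then, and has $\rho(t_k)<\rho_1$. If in addition $(x,v_+)\in Z_n$, then Eq.(21) holds.

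**6)** *Such a cycle exists.* Keep $v=v_+$ and $x\ge X_1$. By (a) and (b) there is a first index $\nu(x)$ with $H_\nu\le0$. By Eq.(9), $\nu(x)\to\infty$ as $x\to\infty$. Put

$$
n=\nu(X_1),\qquad x_+=\sup\{x\ge X_1:\ \nu(x)\le n\}<\infty .
$$

The condition $\nu>n$ is open, so $j=\nu(x_+)\le n$. Taking the limit $x\downarrow x_+$ shows that $H_j(x_+)=0$. The solution is therefore periodic, and the same limit gives $H_1,\dots,H_n\ge0$. By (c), $j=n$.

Thus $(x_+,v_+)\in Z_n$. This cycle has exactly $m$ zeros of $\chi$ in $(0,t_n)$, because $\rho<U(0)$ on $[t_k,t_n]$.

**7)** *The cycle becomes stable as $v$ is lowered.* Let $Z$ be the part of $Z_n$ with $v\le v_+$ and exactly $m$ zeros of $\chi$ in $(0,t_n)$. It is compact by step 4. It has no point with $v=v_*$, by step 3, and none with $x=X$, by (d). By (c), it coincides near each of its points, within $v\le v_+$, with the zero set of the analytic function $H_n(x,v)$. On this set

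$$
\partial H_n/\partial x=U'(x)\,C .
$$

The implicit function theorem continues $(x_+,v_+)$ to an analytic branch $x(v)$ in $Z$. Let $(v_-,v_+]$ be the maximal interval on which the branch exists with $C\ne0$. As $v\downarrow v_-$, the branch has a limit point in $Z$, which must have $v_->v_*$ and $x>X$. At that point $C=0$, since otherwise the branch would extend. Eq.(17) then gives $T=2$ there.

Together with Eq.(21), this shows that the analytic function $T(v)$ takes every value in $(-2,2)$. Choose an open interval $I$ on which $|T|<2$ and $dT/dv\ne0$, and write $T=2\cos2\pi\theta$. For $v\in I$ the fixed point of ${\cal T}$ is elliptic, with rotation number $\pm\theta$, and $d\theta/dv\ne0$.

A number $\theta$ is Diophantine if there are $b,r>0$ such that $|i\theta-j|\ge b\,i^{-r}$ for all integers $j$ and $i\ge1$. The remaining real numbers form a set of Hausdorff dimension zero. So $\theta(v)$ is Diophantine for all $v\in I$ outside such a set.

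We now use Herman's last geometric theorem, as proved in [13] (see [14] for the analytic case). It states that *an elliptic fixed point of a $C^\infty$ area-preserving diffeomorphism of the plane is Lyapunov stable if its rotation number is Diophantine.* The statement is local and needs no twist condition. By time reversal it applies to ${\cal T}^{-1}$ as well. Every tube around the periodic orbit thus contains an invariant open set of solutions that includes the orbit.

Take the tube thin enough to have compact closure in $\kappa>0$, and to preserve the strict inequalities of step 1. This gives (ii). In the tube, $a$, $1/a$ and $f$ are bounded. In either frame, proper time therefore covers the whole real line, and the scale factor stays between positive constants. The curvature components are smooth functions on the tube, so they are bounded.

Along a geodesic with affine parameter $\zeta$ and conserved comoving momentum $P$, the derivative $dt/d\zeta$ satisfies $(dt/d\zeta)^2=P^2/a^2+e$, with $e\in\{0,\pm1\}$. It is bounded, and so is the spatial velocity. Space is compact, so every geodesic is complete. This gives (i) and ends the proof. ∎

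The stable cycles survive small changes of the theory. Eqs.(3) describe the zero level of the Hamiltonian

$$
{\cal H}=-\frac{p_a^2}{12a}-3a+\frac{p_\chi^2}{2a^3}+a^3U .
$$

Restrict $v$ to a compact subinterval of $I$. Near the corresponding cycles, ${\cal H}$ is only slightly perturbed by a small smooth change of $\xi$ or of the potential. The same is true of a small cosmological constant of either sign, or a small conserved amount of dust or radiation. The return map remains area preserving. Its fixed point persists, since 1 is not an eigenvalue, and $d\theta/dv$ remains nonzero. The theorem then holds on the subinterval, with a new exceptional set.

The minimally coupled case $\xi=0$ is included. Violation of the null energy condition, which played a central part in [4], is therefore not needed. There is no conflict with [1,2]: space is compact, inflation violates the strong energy condition, and the expansion rate averages to zero over many cycles.

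For $\xi>0$, the Einstein-frame density stays below $\lambda/\xi^2$ in a thin enough tube, whatever $N$ is. For the values $\xi=1000$ and $\lambda=0.001$ used in [4], this is $10^{-9}$ in reduced Planck units. Also, $X$ may be taken as large as we like. By Eq.(9), each cycle can then follow the usual flat background of Higgs inflation as closely as desired, through the observable e-folds and the exit.

The closest earlier results are numerical. Toporensky and Tretyakov [10] reported islands of regular motion for shallow Damour-Mukhanov potentials. Matsui, Takahashi and Terada [11] found cycles in a very narrow $\tanh^2$ well; in their example the scale factor changes by a factor of order one. Invariant tori have also been studied in related Hamiltonian models [15], and stable oscillations with other sources in [16]. That elliptic orbits accompany the bifurcations of hyperbolic ones is a familiar idea in conservative dynamics [17]. What is new here is a proof of stability for all time, in a standard inflationary theory, with arbitrarily long slow roll in every cycle. Since an open set has positive Liouville measure, the measure-zero picture of [5-7] fails for this theory.

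Several questions remain open. We have not decided whether stable cycles exist at $v=0$ exactly, since the hilltop is essential to our argument. We have no lower bound on the width of $I$ or on the size of the stable region. Both are presumably very small for large $N$, and we do not claim that these universes are probable. Finally, the stability proved here is within the Robertson-Walker class, as in [4]. Anisotropy, inhomogeneity and entropy production at reheating are not covered, and may well limit the number of cycles in a realistic universe. Within that class, an inflationary universe with no beginning of time can be stable for ever.

---

[1] S.W. Hawking and G.F.R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973).

[2] A. Borde, A.H. Guth and A. Vilenkin, Phys. Rev. Lett. **90**, 151301 (2003).

[3] L. Parker and S.A. Fulling, Phys. Rev. D **7**, 2357 (1973); A.A. Starobinsky, Sov. Astron. Lett. **4**, 82 (1978).

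[4] R. Fakir, *General relativistic cosmology with no beginning of time*, gr-qc/9810054.

[5] S.W. Hawking, in *Relativity, Groups and Topology II* (Eds. B.S. DeWitt and R. Stora. North-Holland, 1984); D.N. Page, Class. Quantum Grav. **1**, 417 (1984).

[6] H.-J. Schmidt, gr-qc/0108087; N.J. Cornish and E.P.S. Shellard, Phys. Rev. Lett. **81**, 3571 (1998).

[7] A.Yu. Kamenshchik, I.M. Khalatnikov and A.V. Toporensky, Int. J. Mod. Phys. D **6**, 673 (1997); A.V. Toporensky, SIGMA **2**, 037 (2006), gr-qc/0603083.

[8] D.N. Page, arXiv:1103.3699.

[9] D.A. Easson, arXiv:2604.27103; see also N.L. Burwig and D.A. Easson, arXiv:2605.18965.

[10] A. Toporensky and P. Tretyakov, arXiv:0705.4036.

[11] H. Matsui, F. Takahashi and T. Terada, arXiv:1904.12312.

[12] D.S. Salopek, J.R. Bond and J.M. Bardeen, Phys. Rev. D **40**, 1753 (1989); R. Fakir and W.G. Unruh, Phys. Rev. D **41**, 1783 (1990); F. Bezrukov and M. Shaposhnikov, Phys. Lett. B **659**, 703 (2008).

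[13] B. Fayad and R. Krikorian, Ann. Sci. Éc. Norm. Supér. (4) **42**, 193 (2009).

[14] H. Rüssmann, Ergodic Theory Dynam. Systems **22**, 1551 (2002).

[15] S.E. Jorás and T.J. Stuchi, gr-qc/0307044; L.T. Butler, arXiv:2005.03740.

[16] P.W. Graham, B. Horn, S. Rajendran and G. Torroba, arXiv:1405.0282.

[17] S.E. Newhouse, Amer. J. Math. **99**, 1061 (1977).
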